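\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Ss}{\mathbb S}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\s}{\mathbf s}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

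\begin{document}

\title{Convexity of the momentum map in Poisson geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove convexity theorems for the canonical momentum map of a Poisson torus action and for the momentum images of non-compact symplectic leaves. In particular, the closure of every toric or multiplicity free leaf of a compact Hamiltonian Poisson manifold has a convex momentum polytope, however degenerate the Poisson structure may be.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a torus, with Lie algebra $\ft$, acting by Poisson diffeomorphisms on a compact Poisson manifold $(M,\Pi)$. The action need not be Hamiltonian. Nevertheless it has a momentum map on the Weinstein groupoid $\Sigma(M)\rightrightarrows M$ of cotangent paths modulo homotopy. Fernandes, Ortega and Ratiu \cite{FOR} gave the formula
\[ J:\Sigma(M)\to\ft^*,\qquad \langle J([a]),\xi\rangle=\int_0^1\langle a(t),X_\xi\rangle\,\d t, \]
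which makes sense whether or not $M$ is integrable. They raised the problem of extending to $J$ the convexity theorem of Atiyah, Guillemin--Sternberg and Kirwan \cite{At,GS,Ki}.

The total image of $J$ is in general not convex (Example \ref{ex:total}), so the problem should be posed for one source fiber $\s^{-1}(m)$ at a time. If the action has a momentum map $\mu:M\to\ft^*$ and $L$ is the symplectic leaf through $m$, then $J(\s^{-1}(m))=\mu(m)-\mu(L)$. We are thus led to the following question:

\smallskip
\emph{Does the convexity theorem hold on the symplectic leaves of a compact Poisson manifold?}
\smallskip

\noindent The classical theorems do not apply, because $\mu|_L$ is usually not proper. A path in $L$ lying over a finite segment can converge to a smaller leaf, and near that leaf $\Pi$ may be flat and have no normal form (Example \ref{ex:cusp}). On a general non-compact symplectic manifold there is no convexity at all: every domain $\Omega\subset\ft^*$ is the momentum image of $T\times\Omega\subset T^*T$.

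We need some terminology. Write $L^\circ\subset L$ for the open dense set where the orbits have maximal dimension. For a Hamiltonian action, call $L$ \emph{toric} if it contains a Lagrangian orbit. The identity component of the isotropy group of $p\in M$ acts on the normal space to the leaf through $p$. Its non-zero weights, listed with multiplicity (one for each rotated plane), are the \emph{transverse weights} at $p$. A polyhedron in $\ft^*$ is \emph{rational} if it is cut out by finitely many inequalities with normals in the integral lattice.

\begin{thm}[Convexity for symplectic leaves]\label{thm:leaf}
Let $T$ act on a compact Poisson manifold $M$ with momentum map $\mu$, and let $L$ be a symplectic leaf. Assume one of the following:
\begin{enumerate}[(a)]
\item $L$ is toric;
\item at each $p\in\overline L$, either the transverse weights are linearly independent or $\rank\Pi_p\ge\dim L-2$.
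\end{enumerate}
Then $\mu(\overline L)$ is a rational convex polytope whose vertices are images of fixed points, and $\mu$ maps $L^\circ$ onto its relative interior with connected fibers.
\end{thm}

The leaf may have any codimension and need not be embedded. In case (a) nothing at all is assumed about the singularities of $\Pi$.

\begin{thm}[Convexity for Poisson actions]\label{thm:J}
Let $T$ act by Poisson diffeomorphisms on a compact Poisson manifold $M$, and let $L$ be the leaf through $m\in M$. Assume one of the following:
\begin{enumerate}[(a)]
\item the orbit $T\cdot m$ is coisotropic;
\item at each $p\in\overline L$, either the transverse weights are linearly independent or $\Pi$ has constant rank near $p$.
\end{enumerate}
Then $J(\s^{-1}(m))$ lies between a closed rational convex polyhedron and its relative interior.
\end{thm}

For instance, the conclusion holds on every source fiber for every Poisson torus action on a compact regular Poisson manifold, and for every invariant Poisson structure on a compact toric manifold. In low dimensions the Hamiltonian case needs no hypothesis.

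\begin{cor}\label{cor:low}
For any Hamiltonian torus action on a compact Poisson manifold $M$, the set $\mu(\overline L)$ is a convex polytope whenever $\dim L\le4$ or $\dim M\le 6$.
\end{cor}

We also obtain a version of Delzant's uniqueness theorem.

\begin{cor}\label{cor:Delzant}
Let $L$ be a toric leaf as in Theorem \ref{thm:leaf}, on which $T$ acts effectively. Then $\mu$ embeds $L/T$ in $\ft^*$, and $\mu(L)$ determines $L$ up to equivariant symplectomorphism.
\end{cor}

For non-abelian groups, the role of toric leaves is played by the \emph{multiplicity free} ones, whose generic orbits are coisotropic.

\begin{thm}[Non-abelian convexity]\label{thm:G}
Let a compact connected Lie group $G$ act on a compact Poisson manifold $M$ with equivariant momentum map $\mu$. Let $L$ be a leaf which is multiplicity free, or which satisfies condition (b) of Theorem \ref{thm:leaf} for a maximal torus. Then $\mu(\overline L)$ meets the positive Weyl chamber in a rational convex polytope.
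\end{thm}

These results do not settle the question in full. We have no proof, and know no counterexample, when all hypotheses are dropped. The first case we leave open is a $2$-torus acting on a $6$-dimensional leaf.

Let us compare with earlier work. Convexity for non-Hamiltonian actions on compact symplectic manifolds is due to Benoist \cite{Be} and Giacobbe \cite{Gi}. For non-compact symplectic manifolds one usually assumes that the momentum map is proper into a convex set, or closed \cite{CDM,LMTW,BOR}. There are also convexity theorems for proper groupoids \cite{Zu}, clean presymplectic actions \cite{LS}, log symplectic manifolds \cite{GMPS,GLPR} and generalized complex manifolds \cite{Ni}. In these works the degeneracies are controlled by a local model or a non-degeneracy assumption. Toric manifolds with conical singularities were classified in \cite{BGL}, and non-compact ones in \cite{KL}; their momentum images need not be convex.

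Our substitute for a local model is an estimate. Near a singular point we attach to each point of a toric leaf a polytope, built from the logarithms of the moduli of the transverse coordinates. Smoothness of $\Pi$ forces the lengths of its edges to be Lipschitz along certain rational hyperplanes, so the leaf can only end along such hyperplanes. This can be viewed as an approximate, smooth analogue of the Ore--Sato theorem on hypergeometric terms \cite{Sa}. The passage to global convexity adapts the local-to-global principle of \cite{CDM,BOR,BK}, with uniform estimates replacing properness.

Section \ref{sec:transverse} sets up the transverse structure and a local condition, admissibility, which covers all the hypotheses above. Section \ref{sec:local} proves the local convexity theorem and Section \ref{sec:global} the global one. Section \ref{sec:appl} deduces the results stated here and gives examples. An appendix lists the facts about polyhedra that we use.

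\section{The transverse structure of a Hamiltonian action}\label{sec:transverse}

In Sections \ref{sec:transverse}--\ref{sec:global}, $T$ acts on a Poisson manifold $M$, not necessarily compact, with invariant momentum map $\mu$. As in \cite{FOR}, we set $\sharp\,\d f=X_f=\{\cdot,f\}$, and $X_{\mu^\xi}=X_\xi$. Leaves always carry their manifold topology.

We use the following standard facts about a leaf $L$. Let $E_L\subset\ft^*$ be the annihilator of the subalgebra acting trivially on $L$. Then $\mu(L)$ lies in an affine subspace $A_L$ parallel to $E_L$, and $\mu:L^\circ\to A_L$ is a submersion. The complement $L\setminus L^\circ$ is a locally finite union of symplectic submanifolds of codimension at least two. Hence $L^\circ$ meets each connected open subset of $L$ in a connected dense set.

\subsection{Splitting}

Fix $p\in M$. Let $H$ be the identity component of its isotropy group, and let $\fk$ be the Lie algebra of a complementary subtorus.

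\begin{lem}\label{lem:split}
A neighborhood of $p$ is $H$-equivariantly Poisson diffeomorphic to a product $D\times S\times N$, where $D\subset T^*\fk=\fk\times\fk^*$ is a cube with trivial action, $S\subset\Cc^k$ is a symplectic polydisc with weights $\beta_1,\dots,\beta_k$, and $N$ is a neighborhood of $0$ in a representation of $H$, with a Poisson structure vanishing at $0$. Moreover
\[ \mu(q,c,s,x)=\mu(p)+\Big(c,\ \sum_j|s_j|^2\beta_j+\mu_N(x)\Big)\in\fk^*\oplus\fh^*, \]
where $\mu_N$ is a momentum map for the $H$-action on $N$.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_l$ be the components of $\mu-\mu(p)$ along $\fk$. Their Hamiltonian vector fields commute and are independent at $p$. So there is a function $q_1$, vanishing at $p$, with $X_{f_i}q_1=\delta_{i1}$, and by averaging we can take it $H$-invariant. As in \cite{We}, the flows of $X_{q_1}$ and $X_{f_1}$ split off a symplectic plane with coordinates $(q_1,f_1)$. This splitting is equivariant. The other components of $\mu$ commute with $q_1$ and $f_1$, so they are functions on the remaining factor. Repeating this $l$ times produces $D$.

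On the remaining factor $p$ is a fixed point. The equivariant splitting theorem \cite[Theorem 2]{FM} gives Weinstein coordinates $S\times N$ in which $H$ acts linearly on each factor. We normalize the coordinates on $S$ so that $|s_j|^2$ generates the rotation of $s_j$. The $\fh^*$-component of $\mu$ minus $\sum|s_j|^2\beta_j$ commutes with all functions on $S$, so it is a function on $N$.
\end{proof}

A complex function $f$ on $N$ has \emph{weight} $\chi\in\fh^*$ if $X_\xi f=i\langle\chi,\xi\rangle f$ for $\xi\in\fh$. Weights add under products and brackets. Choose coordinates $(y,z)\in\Rr^m\times\Cc^n$ on $N$, with $y$ invariant and $z_a$ of weight $w_a\neq0$. The $w_a$ are the transverse weights. We sometimes use the \emph{extended indices} $1,\dots,n,\bar1,\dots,\bar n$, with $z_{\bar a}=\overline{z_a}$ and $w_{\bar a}=-w_a$.

\begin{definition}\label{def:adm}
A symplectic leaf $\Lambda$ of $N$ is \textbf{admissible} if one of the following holds:
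\begin{enumerate}[(I)]
\item $\Lambda$ is toric for $H$;
\item the weights among $w_1,\dots,w_n$ which lie in $E_\Lambda$ are linearly independent;
\item $\{z_a,z_b\}\in\mathcal I_a\mathcal I_b$ for all extended indices $a,b$, where $\mathcal I_a\subset C^\infty(N,\Cc)$ is the ideal generated by the functions of weight $w_a$.
\end{enumerate}
A leaf $L$ of $M$ is \textbf{admissible at $p$} if, for some splitting and coordinates, every leaf $\Lambda$ with $D\times S\times\Lambda\subset L$ is admissible.
\end{definition}

Condition (III) holds, for example, when the $z_a$ and their conjugates have log-canonical brackets.

\begin{lem}\label{lem:criteria}
$L$ is admissible at $p$ if $L$ is toric, if the transverse weights at $p$ are linearly independent, or if $\rank\Pi_p\ge\dim L-2$.
\end{lem}

\begin{proof}
The rank of $\mu$ on $D\times S\times\Lambda$ is at most $\dim\fk+k+\dim E_\Lambda$. If $L$ is toric, its generic value is $\frac12\dim L$, so $\dim E_\Lambda\ge\frac12\dim\Lambda$ and (I) holds. The second hypothesis gives (II). Under the third, $\dim\Lambda\le2$, so either $E_\Lambda=0$ and (II) holds, or $\Lambda$ is toric.
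\end{proof}

\subsection{Horizontal lifts}

Until the end of Section \ref{sec:local} we work in $N$ and write $\mu$ for $\mu_N$. After shrinking and rescaling, $N=\{|y|<1,\ |z_a|<1\}$ and all data extend smoothly to a neighborhood of $\overline N$. The letter $\kappa$ denotes constants which do not depend on the leaf.

Fix a leaf $\Lambda$ and put $E=E_\Lambda$. The isotropy algebra of $x\in N$ is the annihilator of the weights $w_a$ with $z_a(x)\ne0$. Hence $E$ is spanned by weights, and $z_b=0$ on $\Lambda$ when $w_b\notin E$. Call $B\subset\{1,\dots,n\}$ a \emph{basis} if $(w_a)_{a\in B}$ is a basis of $E$, and set
\[ \rho_B=\prod_{a\in B}|z_a|^2,\qquad \rho=\sum_B\rho_B,\qquad N_E=\{\rho>0\},\qquad p_B=\rho_B/\rho. \]
Then $\Lambda^\circ=\Lambda\cap N_E$. Let $\theta_a=\arg z_a$, so that $\{\theta_a,\mu\}=w_a$. Expand $v\in E$ in each basis as $v=\sum_{a\in B}v_{B,a}w_a$, and define
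\[ Y_v=\sum_B p_B\sum_{a\in B}v_{B,a}\{\theta_a,\cdot\}. \]
The form $|z_a|^2\d\theta_a$ is smooth, so $Y_v$ is the image under $\sharp$ of a smooth invariant $1$-form on $N_E$. Its integral curves stay in leaves, and $Y_v\mu=v$. The integral curve of $Y_{c-\mu(x)}$ starting at $x\in\Lambda^\circ$ will be called the \emph{lift} of the segment $[\mu(x),c]$. It may cease to exist before reaching $c$.

Let $B$ be a basis, let $a\in B$, and let $F$ be the span of the other weights of $B$. If $f$ has a weight which is not in $F$, then
\begin{equation}\label{eq:basic}
p_B|f|\le\kappa|z_a|\quad\text{on }\Lambda^\circ.
\end{equation}
Indeed, $f$ vanishes on the fixed point set $\{z_b=0 \text{ for all } w_b\notin F\}$ of the subtorus annihilating $F$. So on $\Lambda$ we have $|f|\le\kappa\sum|z_b|$, summed over $w_b\in E\setminus F$. For each such $b$, replacing $a$ by $b$ gives a basis $B'$, and $p_B|z_b|=\sqrt{p_Bp_{B'}}\,|z_a|\le|z_a|$.

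\begin{lem}\label{lem:holder}
Every integral curve of $Y_v$ in $\Lambda^\circ$ satisfies $|x(t)-x(t')|\le\kappa\sqrt{|v|\,|t-t'|}$.
\end{lem}

\begin{proof}
Let $B$, $a$, $F$ be as above, and let $u$ be one of the coordinates $y_i,z_b$. We have
\[ 2i\{\theta_a,u\}=\{z_a,u\}/z_a-\{\overline z_a,u\}/\overline z_a. \]
If the weight of $u$ lies in $F$, the two brackets on the right have weights outside $F$, and \eqref{eq:basic} gives $p_B|\{\theta_a,u\}|\le\kappa$. Otherwise \eqref{eq:basic} applies to $u$ itself and gives $|u|\,p_B|\{\theta_a,u\}|\le\kappa$. Thus $|\dot y|\le\kappa|v|$ and $|z_b||\dot z_b|\le\kappa|v|$. So $y$ and $|z_b|z_b$ are Lipschitz along the curve. The lemma follows, since $N$ is bounded and the inverse of $z\mapsto|z|z$ is $\frac12$-H\"older.
\end{proof}

\section{Convexity of the transverse leaves}\label{sec:local}

In this section we determine which segments can be lifted to an admissible leaf of $N$. Let $\NN\subset\fh$ be a finite symmetric set of lattice vectors which contains a basis of the annihilator of each subspace spanned by weights. We refer to Appendix \ref{app} for the term $\NN$-polyhedron.

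\begin{prop}\label{prop:local}
There is a ball $W\subset N$ around $0$ with the following property. If $\Lambda$ is admissible and $\PP$ is a component of $\Lambda^\circ\cap W$, then there is an $\NN$-polyhedron $C\supset\mu(\PP)$, open in $A_\Lambda$, such that for all $x\in\PP$ and $c\in C$ the whole segment $[\mu(x),c]$ lifts from $x$.
\end{prop}

Let $W_r$ be the ball of radius $r$, and fix $r$ with $\overline{W_{3r}}\subset N$. For each of the finitely many possible $E$, fix a basis $B_E$. A \emph{box} in $A_\Lambda$ is a set $c+\{\sum_{a\in B_E}t_aw_a\mid |t_a|<\eps\}$. By Lemma \ref{lem:holder} we can fix $\eps$ so that lifts of segments in a box have diameter less than $r$. We then have:
\begin{itemize}
\item[$(*)$] A lift of a segment in a box, starting in $W_{2r}$, either exists on the whole segment or converges to a point of $N\setminus N_E$.
\end{itemize}
Choose $W\subset W_r$ so small that, for each leaf $\Lambda$, the set $\mu(\Lambda\cap W)$ lies in a box $Q$. We prove the proposition for the three types of leaves in turn. The case $E=0$ is trivial, and we exclude it.

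We need the theorem of Malgrange and Po\'enaru \cite{Po}: the smooth equivariant maps between two representations of a compact group are generated, over the smooth invariant functions, by finitely many polynomial ones. In our setting this says:
\begin{itemize}
\item[$(**)$] A function of weight $\chi$ is a finite sum of monomials in $z,\overline z$ of weight $\chi$, with smooth invariant coefficients.
\end{itemize}

\subsection{Toric leaves}

Assume (I). The orbits are open in the fibers of the submersion $\mu:\Lambda^\circ\to A_\Lambda$, so $\mu$ induces a local homeomorphism on the Hausdorff space $\Lambda^\circ/H$. Let $\Omega$ be the component of $(\Lambda^\circ\cap\mu^{-1}(Q))/H$ which contains the image of $\PP$. We use $\mu$ as a local affine coordinate on $\Omega$. For an invariant function $u$ we then have $\{\theta_a,u\}=\partial_{w_a}u$. Since $H$ is compact, a segment lifts to $\Omega$ exactly when its lift to $\Lambda^\circ$ exists.

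In this subsection indices are extended and satisfy $w_a\in E$. Put $\lambda_a=-\log|z_a|\in(0,\infty]$. To each $x\in\Omega$ we attach the compact polytope
\[ K(x)=\{\eta\in E^*\mid \langle w_a,\eta\rangle\le\lambda_a(x)\text{ for all }a\}. \]
An index $a$ is \emph{active} at $\eta\in K(x)$ if its inequality is an equality.

\begin{lem}\label{lem:closed}
If $a$ and $b$ are active at the same point of $K(x)$, then $|\partial_{w_b}\lambda_a-\partial_{w_a}\lambda_b|\le\kappa$ at $x$.
\end{lem}

\begin{proof}
Let $\eta$ be that point. By the definition of $K(x)$, each monomial of weight $\chi\in E$ has modulus at most $e^{-\langle\chi,\eta\rangle}$ at $x$. So $(**)$ gives
\[ |\{z_a,z_b\}|\le\kappa e^{-\langle w_a+w_b,\eta\rangle}=\kappa|z_az_b|. \]
Since $\log z_a=-\lambda_a+i\theta_a$, the imaginary part of $\{z_a,z_b\}/z_az_b$ is $\partial_{w_b}\lambda_a-\partial_{w_a}\lambda_b$.
\end{proof}

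Let $F\subset E$ be a hyperplane spanned by weights, and let $\nu_F\in E^*$ be a unit vector annihilating it. Each edge of $K(x)$ is parallel to some $\nu_F$. Let $\ell_F(x)$ be the greatest length of an edge parallel to $\nu_F$, or $0$ if there is none. The next lemma is the main estimate.

\begin{lem}\label{lem:edge}
The function $\ell_F$ is continuous on $\Omega$, and it is $\kappa$-Lipschitz along every segment in $\Omega$ parallel to $F$.
\end{lem}

\begin{proof}
We first check that $\ell_F$ is locally Lipschitz. Near a given point, the $\lambda_a$ which are infinite at that point can be replaced by a large constant. This does not change $K$, and these indices are nowhere active on $K$. So it suffices to show that $\ell_F$ is a continuous piecewise linear function of the finite positive numbers $\lambda_a$.

Let $K_F\subset F^*$ be the polytope defined by the inequalities with $w_a\in F$. The edges of $K$ parallel to $\nu_F$ are the fibers of positive length of $K\to K_F$ over the vertices of $K_F$. Take $u\in F$ outside all hyperplanes of $F$ spanned by weights. No edge of $K_F$ is orthogonal to $u$, so $u$ has a unique maximum point $\zeta_u$ on $K_F$. By uniqueness, $\zeta_u$ is continuous in $\lambda$. Being a vertex, it is piecewise linear in $\lambda$. It depends only on the chamber of $u$, and every vertex is some $\zeta_u$. The length of the fiber over $\zeta\in K_F$ is continuous and piecewise linear in $(\lambda,\zeta)$. Taking the maximum over the finitely many chambers proves our claim.

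Now consider a point $x$ with $\ell_F(x)>0$, and a longest edge parallel to $\nu_F$. Choose a set $I$ of indices active along this edge whose weights form a basis of $F$. At the two ends choose active indices $b_\pm$ with $w_{b_\pm}\notin F$. Define $1$-forms $\eta^\pm$ near $x$ by
\[ \eta^\pm(w_a)=\lambda_a,\qquad a\in I\cup\{b_\pm\}. \]
Their values at $x$ are the ends of the edge. By Lemma \ref{lem:closed}, $|\d\eta^\pm|\le\kappa$ at $x$. The two forms agree on $F$ identically, so $\eta^+-\eta^-=g\,\nu_F$ for a smooth function $g$. We label the ends so that $g(x)=\ell_F(x)$. Then $|\d g\wedge\nu_F|\le\kappa$ at $x$, which means that $|\partial_vg(x)|\le\kappa|v|$ for $v\in F$.

A segment with direction $v\in F$ is covered by the set where $\ell_F=0$ and the finitely many sets on which a given triple $(I,b_+,b_-)$ can be used. At each non-isolated point of one of these sets where $\partial_v\ell_F$ exists, it equals $0$ or $\partial_vg$, respectively. So $|\partial_v\ell_F|\le\kappa|v|$ almost everywhere on the segment.
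\end{proof}

\begin{lem}\label{lem:blowup}
Suppose that the lift of a segment in $Q$, starting in $W_{2r}$, does not exist on the whole segment. Then some $\ell_F$ is unbounded along it.
\end{lem}

\begin{proof}
By $(*)$, the lift $x(t)$ converges to a point $x_1$ where the weights of the non-vanishing coordinates do not span $E$. Let $\eta\in E^*$ be non-zero and annihilate these weights. For each $R>0$ we eventually have $R\eta\in K(x(t))$. So the diameter of $K(x(t))$ tends to infinity, while the number of its edges is bounded.
\end{proof}

We can now prove convexity. Say that $y\in\Omega$ is \emph{visible} from $x_0\in\Omega$ if $[\mu(x_0),\mu(y)]$ lifts to a path from $x_0$ to $y$.

\begin{lem}\label{lem:visible}
If $x_0\in\Omega$ lies in $W_{2r}/H$, then every point of $\Omega$ is visible from $x_0$.
\end{lem}

\begin{proof}
Let $c_0=\mu(x_0)$, and let $V$ be the set of $c\in Q$ for which $[c_0,c]$ lifts from $x_0$. It is open and star-shaped, and the end points of the lifts define a continuous section $\sigma:V\to\Omega$. The visible set $\sigma(V)$ is open. Since $\Omega$ is connected by polygonal paths, it is enough to prove the following: if $y_s$, $0\le s\le1$, is a segment in $\Omega$ and $y_s$ is visible for $s<1$, then $y_1$ is visible.

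Put $c_1=\mu(y_1)$. If $c_0$, $\mu(y_0)$ and $c_1$ are collinear, this follows from the uniqueness of lifts. Otherwise they span a triangle $\Theta$, and $\Theta\setminus[c_0,c_1]\subset V$. If $c_1\in V$ then $\sigma(c_1)=y_1$ by continuity. So suppose that $c_1\notin V$, and let $q$ be the first point of $[c_0,c_1]$ outside $V$.

If $q=c_1$, the local section of $\mu$ through $y_1$ agrees with $\sigma$ on the connected intersection of $\Theta\setminus\{c_1\}$ with a small ball around $c_1$. Then the lift extends to $c_1$, a contradiction.

So $q$ is interior to the side $[c_0,c_1]$. By Lemma \ref{lem:blowup} there are a hyperplane $F$ and points $q_i\in[c_0,q)$ with $q_i\to q$ and $\ell_F(\sigma(q_i))\to\infty$. By Lemma \ref{lem:edge}, this side is not parallel to $F$. Hence there is $v\in F$ with $q+v$ in the relative interior of $\Theta$. For large $i$ the segment $[q_i,q_i+v]$ lies in $V$, so
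\[ \ell_F(\sigma(q_i))\le\ell_F(\sigma(q_i+v))+\kappa|v|. \]
The right side converges, because $q+v\in V$. This is again a contradiction.
\end{proof}

Apply the lemma first to a point of $\PP$. It shows that $\Omega\subset W_{2r}/H$, so the lemma applies to every $x_0\in\Omega$. Thus $\mu$ is injective on $\Omega$, its image $C$ is convex, and all segments in $C$ lift.

Let $q\in Q$ be a boundary point of $C$. By Lemma \ref{lem:blowup}, some $\ell_F$ tends to infinity along a sequence $q_i\to q$ in $C$. If $q+v\in C$ for some $v\in F$, the segments $[q_i,q_i+v]$ contradict Lemma \ref{lem:edge} as before. So the hyperplane $q+F$ misses $C$. By (P3) in Appendix \ref{app}, $C$ is an $\NN$-polyhedron. This proves Proposition \ref{prop:local} in case (I).

\subsection{Independent weights}

Assume (II), and let $w_1,\dots,w_d$ be the weights in $E$. Then $\Lambda$ lies in $N'=\{z_b=0\text{ for }b>d\}$, on which $H$ acts through the standard action of $\Tt^d$. Put $r_a=|z_a|^2$ and $u=(y,r_1,\dots,r_d)$. Smooth invariant functions on $N'$ are smooth functions of $u$ \cite{Sc}. Let $a\neq b$. By $(**)$, the brackets $\{z_a,u_i\}$, $\{z_a,z_b\}$ and $\{z_a,\overline z_b\}$ on $N'$ are smooth invariant multiples of $z_a$, $z_az_b$ and $z_a\overline z_b$. Therefore
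\begin{equation}\label{eq:smooth}
\{\theta_a,u_i\},\qquad\{\theta_a,\theta_b\},\qquad\{u_i,\log r_a\},\qquad\{\theta_b,\log r_a\}\qquad(a\ne b)
\end{equation}
are functions of $u$ which are smooth up to the boundary.

The flow $\phi^a_t$ of $\{\theta_a,\cdot\}$ is symplectic on $\Lambda^\circ$. By \eqref{eq:smooth} it has the form $(u,\theta)\mapsto(\psi_t(u),\theta+\tau_t(u))$, where $\psi_t$ and $\tau_t$ have uniformly bounded derivatives for $|t|\le2\eps$. Along this flow $\log r_b$ is Lipschitz for $b\neq a$. So, in the situation of $(*)$, the flow can only stop because $r_a\to0$.

Let $\mu_1,\dots,\mu_d$ be the affine coordinates on $A_\Lambda$ dual to the $w_a$, with $Q=(-\eps,\eps)^d$. Let $\mathcal U$ be the component of $\Lambda^\circ\cap W_{2r}\cap\mu^{-1}(Q)$ containing $\PP$. For $x\in\mathcal U$, let $I_a(x)$ be the open interval of those $c\in(-\eps,\eps)$ for which
\[ g_{a,c}(x)=\log r_a\big(\phi^a_{c-\mu_a(x)}(x)\big) \]
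is defined. We claim that, wherever $g_{a,c}$ is defined,
\begin{equation}\label{eq:lip}
|\{f,g_{a,c}\}|\le\kappa\qquad\text{for each of the functions } f=u_i \text{ and } f=\theta_b.
\end{equation}
For $f=\theta_a$ the bracket is zero. Each other $f$ commutes with $\mu_a$, so with $t=c-\mu_a(x)$ we have
\[ \{f,g_{a,c}\}(x)=\{f\circ\phi^a_{-t},\log r_a\}(\phi^a_t(x)). \]
The differential of $f\circ\phi^a_{-t}$ is a bounded combination of the $\d u_i$ and of the $\d\theta_b$ with $b\ne a$. So \eqref{eq:lip} follows from \eqref{eq:smooth}.

Next we show that $I_a$ is constant on $\mathcal U$. It is clearly constant along $\phi^a_t$. Let $x(s)$, $0\le s\le s_1$, be a Hamiltonian trajectory in $\mathcal U$ of one of the other functions $f$, and suppose that $c\in I_a(x(s))$ for $s<s_1$. For each $c'\in I_a(x(s_1))$ between $\mu_a(x(0))$ and $c$, \eqref{eq:lip} gives
\[ g_{a,c'}(x(s_1))\ge g_{a,c'}(x(0))-\kappa s_1. \]
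The right side is bounded below uniformly in $c'$. So the flow from $x(s_1)$ does not stop, and $c\in I_a(x(s_1))$. Since the condition $c\in I_a(x)$ is also open, and the argument applies to $-f$ as well, $I_a$ is constant along the trajectory. These Hamiltonian vector fields span the tangent spaces of $\Lambda^\circ$, so $I_a$ is constant.

Set $C=I_1\times\dots\times I_d$. Let $x(t)$ be the lift of a segment in $C$ starting in $\PP$. It stays in $\mathcal U$ and is an integral curve of $\sum v_b\{\theta_b,\cdot\}$. With $c'=\mu_a(x(t))$, \eqref{eq:lip} gives
\[ \log r_a(x(t))=g_{a,c'}(x(t))\ge g_{a,c'}(x(0))-\kappa. \]
Here $c'$ ranges in a compact subinterval of $I_a$, so $r_a$ is bounded away from zero. By $(*)$, the whole segment lifts.

\subsection{Quadratic brackets}

Assume (III). Applying \eqref{eq:basic} to the factors of weight $\pm w_a$ in $\{z_a,z_b\}$ and $\{\overline z_a,z_b\}$, we find $|Y_vz_b|\le\kappa|v|\sum|f|$, a finite sum over functions $f$ of weight $w_b$. A second application of \eqref{eq:basic} gives
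\[ |Y_v\log\rho|\le2\sum_{\rho_B\neq0}\ \sum_{b\in B}p_B\frac{|Y_vz_b|}{|z_b|}\le\kappa|v|. \]
So no lift approaches $N\setminus N_E$, and we can take $C=Q$. This completes the proof of Proposition \ref{prop:local}.

\section{From local to global convexity}\label{sec:global}

We now return to $M$ and prove the general form of the convexity theorem.

\begin{thm}\label{thm:main}
Let $T$ act on a Poisson manifold $M$ with momentum map $\mu$ and with finitely many isotropy representations. Let $L$ be a leaf which is admissible at each point of $\overline L$. Assume that $\mu$ maps $\overline L$ properly into a relatively open convex set $O\subset\ft^*$. Then $\mu(\overline L)=O\cap\Delta$ for a closed rational convex polyhedron $\Delta$, and $\mu$ maps $L^\circ$ onto the relative interior of $O\cap\Delta$ with connected fibers.
\end{thm}

Fix a Riemannian metric on $M$. Call a path \emph{straight} if its image under $\mu$ runs monotonically along a segment.

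\subsection{Uniform local convexity}

\begin{lem}\label{lem:uniform}
Each $p\in\overline L$ has an open neighborhood $U$ and a constant $\kappa$ such that, for each component $\PP$ of $L^\circ\cap U$:
\begin{enumerate}[(i)]
\item two points of $\PP$ with the same image are joined by a path in a fiber of $\mu|_{L^\circ}$;
\item there is an $\NN'$-polyhedron $C_\PP\supset\mu(\PP)$ such that, for $x\in\PP$ and $c\in C_\PP$, a straight path in $L^\circ$ of diameter at most $\kappa\sqrt{|c-\mu(x)|}$ joins $x$ to $\mu^{-1}(c)$.
\end{enumerate}
Here $\NN'\subset\ft$ is a finite set of lattice vectors which does not depend on $p$.
\end{lem}

\begin{proof}
Take $U=D\times S\times W$, with $W$ as in Proposition \ref{prop:local}. Then $\PP$ is the intersection of $L^\circ$ with $D\times S\times\mathcal Q$, where $\mathcal Q$ is a component of $\Lambda\cap W$ and $\Lambda$ is admissible. Let $S^\circ\subset S$ be the set where all $s_j\ne0$. Then $\PP$ contains the connected set
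\[ \PP'=D\times S^\circ\times(\mathcal Q\cap\Lambda^\circ). \]
Locally, $\PP\setminus\PP'$ is a finite union of submanifolds of positive codimension, each a component of the fixed set of a subtorus of $\Tt^k\times H$. They are symplectic and all $X_\xi$ are tangent to them. So the rank of $\mu$ on each of them is the orbit dimension $\dim E_L$, and they are transverse to the fibers of $\mu|_{L^\circ}$. Thus any point of $\PP$ is joined to $\PP'$ by arbitrarily short paths in its fiber. It is therefore enough to prove (i) and (ii) for points of $\PP'$.

By Lemma \ref{lem:split}, $\mu=\pi\circ\Phi$, where $\pi$ is affine with rational linear part and
\[ \Phi(q,c,s,x)=(c,|s_1|^2,\dots,|s_k|^2,\mu_N(x)). \]
The first components of $\Phi$ map $D\times S^\circ$ onto a product of open intervals. Let $\widetilde C$ be the product of this set with the polyhedron $C$ of Proposition \ref{prop:local}. For $x\in\PP'$ and $\widetilde c\in\widetilde C$, the segment $[\Phi(x),\widetilde c]$ lifts to $D\times S^\circ\times\Lambda^\circ\subset L^\circ$: we move linearly in $D$, radially in $S^\circ$, and along $Y_v$ in $\Lambda^\circ$. These lifts depend continuously on $x$. By Lemma \ref{lem:holder} their diameter is at most $\kappa\sqrt{|\widetilde c-\Phi(x)|}$.

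For (i), join $x$ to $y$ by a path $\gamma$ in $\PP'$, and lift the segments $[\Phi(\gamma(t)),\Phi(y)]$. The lift for $t=0$ lies in a fiber of $\mu$. The end points of the lifts form a path in a fiber of $\Phi$ which continues it to $y$.

For (ii), set $C_\PP=\pi(\widetilde C)$. By (P2), each $c\in C_\PP$ is $\pi(\widetilde c)$ for some $\widetilde c\in\widetilde C$ with $|\widetilde c-\Phi(x)|\le\kappa|c-\mu(x)|$. The lift of $[\Phi(x),\widetilde c]$ is the required path. By (P1), the normals of $C_\PP$ lie in a finite set determined by $H$ and the weights $\beta_j,w_a$. There are finitely many such data.
\end{proof}

\begin{lem}\label{lem:ball}
For each compact $\KK\subset O$ there is $\eps>0$ with the following property. Let $V\subset A_L$ be an open ball of radius $\eps$ centered in $\KK$, and let $\mathcal A$ be a component of $L^\circ\cap\mu^{-1}(V)$. Then $\mu(\mathcal A)$ is the intersection of $V$ with an $\NN'$-polyhedron, and any two points of $\mathcal A$ are joined by a straight path in $\mathcal A$.
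\end{lem}

\begin{proof}
Let $\KK'$ be a compact neighborhood of $\KK$ in $O$. Cover the compact set $\overline L\cap\mu^{-1}(\KK')$ by finitely many open sets $U_i'\Subset U_i$, with $U_i$ as in Lemma \ref{lem:uniform}, and let $\kappa$ be the largest of the constants. Choose $\eps$ so that $V\cap O\subset\KK'$, and so that $\delta=\kappa\sqrt{2\eps}$ is less than the distance from $U_i'$ to $M\setminus U_i$ for all $i$.

Say that $c\in V$ is \emph{accessible} from $x\in\mathcal A$ if a path in $L^\circ$ of diameter at most $\delta$ joins $x$ to $\mu^{-1}(c)$. Suppose $x\in U_i'$, and let $\PP$ be the component of $x$ in $L^\circ\cap U_i$. All such paths stay in $\PP$. By Lemma \ref{lem:uniform}, $c$ is accessible exactly when $c\in C_\PP$. In that case all the paths end in one component $\sigma_x(c)$ of the fiber of $\mu|_{L^\circ}$, namely the one which meets $\PP$.

Points of $\mathcal A$ near $x$ have the same $\PP$. So the accessible set and the map $\sigma_x$ are locally constant in $x$, and hence constant on $\mathcal A$. Taking $c=\mu(y)$ for $y\in\mathcal A$, we see that $\mu(y)\in C_\PP$ and $y\in\sigma_x(\mu(y))$. The straight path from $x$ to $\mu^{-1}(\mu(y))$ can therefore be continued within the fiber to $y$. Straight paths from $x$ to fibers over $V$ stay in $\mathcal A$, so $\mu(\mathcal A)=V\cap C_\PP$.
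\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $x,y\in L^\circ$, and join them by a path in $L^\circ$. Choose a compact convex set $\KK\subset O\cap A_L$ whose interior in $A_L$ contains the image of this path. Let $X$ be the path component of $L^\circ\cap\mu^{-1}(\KK)$ containing $x$ and $y$. Define a pseudometric $d$ on $X$ as the infimum of the lengths of $\mu\circ\gamma$, over paths $\gamma$ in $X$ joining two given points.

Let $z\in X$, let $V$ be the $\eps$-ball around $\mu(z)$, and let $\mathcal A$ be the component containing $z$, as in Lemma \ref{lem:ball}. By that lemma, the $d$-ball of radius $\eps$ around $z$ is $\mathcal A\cap\mu^{-1}(\KK)$. On this ball $d(z',z'')=|\mu(z')-\mu(z'')|$, and its image is convex.

Let $\widehat X$ be the completion of the metric space associated with $(X,d)$. It is a length space, and $\mu$ maps its $\eps$-ball around $z$ isometrically onto a relatively closed convex subset of $V$. These balls cover $\widehat X$, so it is locally compact. By the Hopf--Rinow theorem for length spaces \cite[Section 2.5]{BBI}, any two of its points are joined by a shortest path. The image of such a path is locally a segment traversed at unit speed, so it is a segment. Hence $\mu$ is an isometry from $\widehat X$ onto a convex set, namely $\overline{\mu(X)}$.

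If $\mu(x)=\mu(y)$, then $d(x,y)=0$, and Lemma \ref{lem:ball} joins $x$ to $y$ within their fiber. So the fibers of $\mu|_{L^\circ}$ are connected.

In general, $\mu(x)$ and $\mu(y)$ are interior points of $\overline{\mu(X)}$ in $A_L$, and so is each $c\in[\mu(x),\mu(y)]$. Choose $z\in X$ whose ball $V$ contains $c$. The set $\mu(X)\cap V=\mu(\mathcal A)\cap\KK$ is convex, and $c$ is interior to its closure, so it contains $c$. Thus $\mu(L^\circ)$ is convex.

The map $\mu:L^\circ\to A_L$ is open, with connected fibers and convex image, so the preimage of each ball is connected. By Lemma \ref{lem:ball}, near each of its boundary points in $O$ the set $\mu(L^\circ)$ coincides with an $\NN'$-polyhedron. By (P3), it is the intersection of $O$ with the relative interior of a rational polyhedron $\Delta$. By properness, $\mu(\overline L)$ is the closure of $\mu(L^\circ)$ in $O$, which is $O\cap\Delta$. \qed

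\section{Convexity for Hamiltonian and Poisson actions}\label{sec:appl}

We now prove the results stated in the Introduction. From here on $M$ is compact, so it has finitely many isotropy representations. The same is then true of all invariant submanifolds of $M$ and of $M\times\ft^*$.

\subsection{Hamiltonian torus actions}

\begin{proof}[Proof of Theorem \ref{thm:leaf}]
Apply Lemma \ref{lem:criteria} and Theorem \ref{thm:main} with $O=\ft^*$. It remains to consider a point $p\in\overline L$ over a vertex. For an open set of $\xi\in\ft$, the function $\mu^\xi|_{\overline L}$ has a maximum at $p$. Since $\overline L$ contains the leaf through $p$, we get $X_\xi(p)=0$ for these $\xi$. So $p$ is fixed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
If $\dim E_L\le1$, then $\mu(\overline L)$ is an interval or a point. So assume $\dim E_L\ge2$. If $\dim L\le4$, then $L$ is toric.

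Now let $\dim M\le6$, and suppose that the transverse weights at some $p\in\overline L$ are dependent. In the coordinates $\Rr^m\times\Cc^n$ on $N$ we then have $n\ge2$. The Poisson structure of $N$ vanishes at $0$ and the linear action is not trivial, so $\d\mu_N(0)\ne0$. The components of $\d\mu_N(0)$ are invariant covectors, so $m\ge1$. It follows that $n=2$ and $\Pi_p=0$. Thus $p$ is fixed and its only two weights are proportional. Then all orbits near $p$ have dimension at most one, contradicting $\dim E_L\ge2$. So Theorem \ref{thm:leaf}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Delzant}]
By \cite{KL}, $L/T$ is a manifold with corners with interior $L^\circ/T$, and $\mu$ induces a local embedding of it. Moreover, the toric manifolds over this local embedding are classified by $H^2(L/T;\Zz^{\dim T}\times\Rr)$. By Theorem \ref{thm:leaf}, $L^\circ/T$ is mapped homeomorphically onto the interior $\Delta^\circ$ of the polytope.

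A small neighborhood of $x\in L/T$ is mapped homeomorphically onto $Z\cap V$, where $Z$ is a closed convex cone with apex $\mu(x)$ and $V$ is a ball around $\mu(x)$. Since $L/T$ is Hausdorff, $\partial Z\cap V$ does not meet $\Delta^\circ$. As $\Delta^\circ\cap V$ is connected, it equals the interior of $Z\cap V$. Hence two points of $L/T$ with the same image cannot have disjoint neighborhoods, and $L/T$ is embedded as a relatively open subset of the polytope. This subset contains $\Delta^\circ$, so it is contractible and the classifying group vanishes.
\end{proof}

\subsection{The canonical momentum map}

Let $T$ act on $M$ by Poisson diffeomorphisms. On $\widehat M=M\times\ft^*$, with projection $\mu$ to $\ft^*$, extend the bracket of $M$ by
\[ \{f,\mu^\xi\}=X_\xi f,\qquad\{\mu^\xi,\mu^\eta\}=0\qquad(f\in C^\infty(M),\ \xi,\eta\in\ft). \]
This is the Poisson quotient $(M\times T^*T)/T$. The action on the first factor is Hamiltonian, with proper momentum map $\mu$.

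\begin{lem}\label{lem:hat}
The leaf $\widehat L$ through $(m,0)$ lies in $(T\cdot L)\times\ft^*$, and $\mu(\widehat L)=-J(\s^{-1}(m))$.
\end{lem}

\begin{proof}
A cotangent path $(a,\xi)$ in $\widehat M$ over $(\gamma,c)$ satisfies
\[ \dot\gamma=\sharp a+X_\xi,\qquad\langle\dot c,\eta\rangle=-\langle a,X_\eta\rangle. \]
Put $g(t)=\exp\int_0^t\xi$. Then $a'=g^{-1}\cdot a$ is a cotangent path in $M$, and $c(1)-c(0)=-J([a'])$. Every cotangent path in $M$ arises in this way, with $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
By Lemma \ref{lem:hat} and Theorem \ref{thm:main}, it suffices to show that $\widehat L$ is admissible at each point $(p,c)$ of its closure.

In case (a), the conormal space of the orbit through $(m,0)$ is $(\ft\cdot m)^0\times\ft$, and the Poisson tensor of $\widehat M$ vanishes on it. So this orbit is coisotropic in $\widehat L$. It is also isotropic, so $\widehat L$ is toric and Lemma \ref{lem:criteria} applies.

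In case (b), note that $p\in T\cdot\overline L$ and that the hypothesis is $T$-invariant. The Poisson tensors of $M$ at $p$ and of $\widehat M$ at $(p,c)$ agree on the sum of the non-zero weight spaces. So the two points have the same transverse weights. If these are independent, Lemma \ref{lem:criteria} applies again.

Suppose instead that $\Pi$ has constant rank near $p$. By \cite[Theorem 2]{FM} there are local Casimirs $z_a$ of $M$ with weights $w_a$, whose differentials form a basis of the non-trivial part of $\ker\sharp_p$. Take a splitting $D\times S\times N$ of $\widehat M$ at $(p,c)$. The restrictions of the $z_a$ can serve as the coordinates $z$ on $N$. In $\widehat M$ we have, for extended indices and any function $f$,
\[ \{z_a,z_b\}=0,\qquad\{z_a,f\}=\sum_i(X_{\xi_i}z_a)\frac{\partial f}{\partial\mu^{\xi_i}}, \]
where $(\xi_i)$ is a basis of $\ft$. Each $X_{\xi_i}z_a$ has weight $w_a$, so $\{z_a,f\}|_N\in\mathcal I_a$. The bracket of $N$ is the bracket of $\widehat M$ minus that of $D\times S$. In Darboux coordinates $(q_j,p_j)$ on $D\times S$, this gives along $N$
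\[ \{z_a,z_b\}_N=\sum_j\big(\{z_a,p_j\}\{z_b,q_j\}-\{z_a,q_j\}\{z_b,p_j\}\big)\in\mathcal I_a\mathcal I_b. \]
So condition (III) holds.
\end{proof}

\subsection{Non-abelian groups}

\begin{proof}[Proof of Theorem \ref{thm:G}]
We use the principal cross-section theorem \cite[Section 3]{LMTW}, which requires no properness. It gives an open face $\sigma$ of the chamber $\ft^*_+$ such that $\mu(L)\cap\sigma$ is dense in $\mu(L)\cap\ft_+^*$. Moreover $L_\sigma=L\cap\mu^{-1}(\sigma)$ is a connected symplectic submanifold on which $[G_\sigma,G_\sigma]$ acts trivially, and $G\cdot L_\sigma$ is open and dense in $L$. Finally, $L_\sigma=L\cap\mu^{-1}(U_\sigma)$, where $U_\sigma$ is the natural slice at $\sigma$ for the coadjoint action.

The slice $U_\sigma$ is a Poisson transversal in $\fg^*$, so $Y=\mu^{-1}(U_\sigma)$ is a Poisson transversal in $M$ \cite[Section 2]{FM}. It is a Hamiltonian $T$-space and $L_\sigma$ is one of its leaves. Since $\overline\sigma\cap U_\sigma=\sigma$, the closure of $L_\sigma$ in $Y$ is mapped properly into $\sigma$.

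Passing from $M$ to $Y$ changes neither the transverse weights nor the differences between dimensions of leaves, so condition (b) is inherited by $L_\sigma$. For $x\in L_\sigma$, the space $\fg\cdot x$ is the sum of $\ft\cdot x$ and the symplectic orthogonal of $T_xL_\sigma$ in $T_xL$. So if $L$ is multiplicity free, then $L_\sigma$ is toric. In both cases Theorem \ref{thm:main} applies with $O=\sigma$. It shows that the compact set $\mu(\overline L)\cap\ft^*_+=\overline{\mu(L_\sigma)}$ equals $\overline\sigma\cap\Delta$ for a rational convex polyhedron $\Delta$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:total}
Let $\Pi_0$ be the symplectic structure on $\Ss^2$ for which the rotation has momentum image $[0,1]$. Let $f>0$ be a non-constant function on $\Ss^1$. On $\Ss^2\times\Ss^2\times\Ss^1$ take $\Pi=f^{-1}\Pi_0\oplus f\,\Pi_0$, with the standard action of $\Tt^2$. Each source fiber is mapped onto a rectangle. The total image of $J$ is the union of the rectangles $[-f,f]\times[-1/f,1/f]$ over all values of $f$, and it is not convex.
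\end{example}

\begin{example}\label{ex:cusp}
For any smooth function $P$, the brackets $\{z,\mu\}=iz$ and $\{z,\overline z\}=iP'(\mu)$ define a Poisson structure on $\Rr\times\Cc$ with Casimir $|z|^2-P(\mu)$. Take $P(\mu)=e^{-1/\mu^2}$. The leaf $\{|z|^2=P(\mu),\ \mu>0\}$ ends in an infinitely sharp cusp, which lifts reach in finite time. So the polyhedron $C$ in Proposition \ref{prop:local} can have facets which are not due to fixed points in the leaf.
\end{example}

\begin{example}
Let $\Omega\subset\ft^*$ be a domain. By Theorem \ref{thm:leaf}, $T\times\Omega\subset T^*T$ can be equivariantly symplectomorphic to a leaf of a compact Hamiltonian Poisson $T$-manifold only if $\Omega$ is the interior of a rational convex polytope. For instance, the unit disc bundle in $T^*\Tt^2$ does not occur in this way in any codimension. Neither does the product of $\Tt^2$ with a punctured square.
\end{example}

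\appendix

\section{Polyhedra with prescribed normals}\label{app}

Let $\NN$ be a finite set of linear functionals on a vector space. An \emph{$\NN$-polyhedron} is the relative interior of a non-empty set $\{c\mid \xi(c)\le b_\xi\text{ for all }\xi\in\NN\}$, with $b_\xi\in\Rr\cup\{\infty\}$. Let $\pi$ be an affine map.

\begin{enumerate}
\item[(P1)] \emph{There is a finite set $\NN'$, depending only on $\NN$ and the linear part of $\pi$, such that $\pi$ maps $\NN$-polyhedra onto $\NN'$-polyhedra. It can be taken rational if these data are.} This follows from Fourier--Motzkin elimination, since affine maps commute with taking relative interiors of convex sets.

\item[(P2)] \emph{There is $\kappa$ such that, for each $\NN$-polyhedron $C$, each $x\in C$ and each $c\in\pi(C)$, some $x'\in C\cap\pi^{-1}(c)$ satisfies $|x'-x|\le\kappa|c-\pi(x)|$.} By Hoffman's theorem \cite{Ho}, the distance to the solution set of a consistent system of linear inequalities is at most a constant times the amount by which they are violated. The constant does not depend on the right-hand sides. This gives a point $x'\in\overline C\cap\pi^{-1}(c)$. If $c\ne\pi(x)$, we double the constant and move $x'$ slightly towards a point of $C\cap\pi^{-1}(c)$.

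\item[(P3)] \emph{Let $\emptyset\neq C\subset Q$ be open convex subsets of an affine space. Suppose that each boundary point of $C$ in $Q$ lies on a hyperplane which misses $C$ and has its normal in $\NN$. Then $C$ is the intersection of $Q$ with finitely many open half-spaces with normals in $\pm\NN$.} Indeed, each normal gives at most two such hyperplanes. The intersection of $Q$ with the corresponding half-spaces is connected, contains $C$, and contains no boundary point of $C$.
\end{enumerate}

\end{document}
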